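\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}

\title{\bf Multi-bump solutions for the Choquard equation\\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves, N\'obrega and Yang on the Choquard equation
$$
-\Delta u+(\lambda a(x)+1)u=\Big(\frac{1}{|x|^{\mu}}\ast|u|^p\Big)|u|^{p-2}u\quad\mbox{in }\R^3,
$$
with $\mu\in(0,3)$ and $p\in(2,6-\mu)$: if the well of the potential $a\geq0$ has $k$ components, then there are at least $2^k-1$ positive multi-bump solutions for large $\lambda$. Maximizing the energy over the amplitudes of the bumps gives $F(u)+\frac{\lambda}{2}\int au^2$, where $F$ does not depend on $\lambda$, and we minimize this functional by the direct method. The proof needs no Palais--Smale condition, deformation or degree argument, and no assumption on the size of $a$ at infinity.
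\end{abstract}

\section{Introduction}

Equations of the form
\begin{equation}\label{choquard}
-\Delta u+V(x)u=\Big(\frac{1}{|x|^{\mu}}\ast|u|^{p}\Big)|u|^{p-2}u\quad\mbox{in }\R^3
\end{equation}
generalize the Choquard--Pekar model, in which $p=2$ and $\mu=1$. Their variational theory begins with Lieb \cite{L} and Lions \cite{Ls}. Ground states for general exponents are studied in \cite{MS}, periodic potentials in \cite{AC}, and nodal solutions in \cite{GS}.

This note concerns the problem
$$
-\Delta u+(\lambda a(x)+1)u=\Big(\frac{1}{|x|^{\mu}}\ast|u|^{p}\Big)|u|^{p-2}u\quad\mbox{in }\R^3,\eqno{(C)_\lambda}
$$
where $\lambda$ is large and $a:\R^3\to[0,\infty)$ is continuous. We assume that the well $\Omega=\operatorname{int}a^{-1}(0)$ is non-empty, bounded and smooth, that its connected components $\Omega_1,\dots,\Omega_k$ are at positive distance from one another, and that
\begin{equation}\label{well}
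a>0\quad\mbox{a.e. in }\R^3\setminus\overline\Omega .
\end{equation}
Condition \eqref{well} is a weak form of the usual convention $a^{-1}(0)=\overline\Omega$; see Remark \ref{Re1}.

For the local nonlinearity $|u|^{p-2}u$, the concentration of solutions in such a well was studied by Bartsch and Wang \cite{BW}. Ding and Tanaka \cite{DT} found a positive solution with bumps in any prescribed collection of components, by combining the penalization of del Pino and Felmer \cite{DF} with a deformation flow. Sign-changing bumps were constructed by Sato and Tanaka \cite{ST}. Bartsch and Parnet \cite{BP} showed that every isolated solution of the limit problem with nontrivial critical groups persists for large $\lambda$.

In $(C)_\lambda$ the bumps still interact when $\lambda=\infty$. Given a non-empty set $\Gamma\subset\{1,\dots,k\}$, put $\Omega_\Gamma=\bigcup_{j\in\Gamma}\Omega_j$. The limit problem is
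$$
-\Delta u+u=\Big(\int_{\Omega_\Gamma}\frac{|u(y)|^p}{|x-y|^{\mu}}dy\Big)|u|^{p-2}u\ \mbox{ in }\Omega_\Gamma,\qquad u\in H^1_0(\Omega_\Gamma).\eqno{(C)_{\infty,\Gamma}}
$$
Its energy functional and its componentwise Nehari set are
\begin{gather*}
I_\Gamma(u)=\frac12\int_{\Omega_\Gamma}(|\nabla u|^2+u^2)\,dx-\frac1{2p}\int_{\Omega_\Gamma}\int_{\Omega_\Gamma}\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}\,dx\,dy,\\
\cm_\Gamma=\big\{u\in H^1_0(\Omega_\Gamma):\ u|_{\Omega_j}\neq0\mbox{ and }I_\Gamma'(u)(u|_{\Omega_j})=0\mbox{ for all }j\in\Gamma\big\}.
\end{gather*}
As in \cite{ANY}, a \emph{least energy solution} of $(C)_{\infty,\Gamma}$ is a critical point $u\in\cm_\Gamma$ of $I_\Gamma$ such that $I_\Gamma(u)=\inf_{\cm_\Gamma}I_\Gamma$. In particular, it is nonzero on every $\Omega_j$ with $j\in\Gamma$. We prove the following two results of Alves, N\'obrega and Yang \cite{ANY}. The second is the main theorem of their paper.

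\begin{theorem}\label{main1}
Let $\mu\in(0,3)$ and $p\in(2,6-\mu)$. For every non-empty $\Gamma\subset\{1,\dots,k\}$, there is a least energy solution of $(C)_{\infty,\Gamma}$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\mu\in(0,3)$ and $p\in(2,6-\mu)$. There are $\lambda_0>0$ and, for every non-empty $\Gamma\subset\{1,\dots,k\}$, a family $(u_\lambda)_{\lambda\geq\lambda_0}$ of positive solutions of $(C)_\lambda$ with the following behavior. Every sequence $\lambda_n\to\infty$ has a subsequence along which $u_{\lambda_n}\to u$ strongly in $H^1(\R^3)$, where $u$ vanishes outside $\Omega_\Gamma$ and is a least energy solution of $(C)_{\infty,\Gamma}$.
\end{theorem}

Since the limit determines $\Gamma$, these $2^k-1$ solutions are distinct for large $\lambda$.

\begin{remark}\label{Re1}
In \cite{ANY} the set $\{a\leq M_0\}$ is required to have finite measure for some $M_0>0$. We do not need this. Condition \eqref{well} is tacit in \cite{ANY}: the proof of Proposition 4.1 there uses it to conclude that a function vanishing on $\{a>0\}$ vanishes outside $\overline\Omega$. Theorem \ref{main2} is false if it is simply omitted; see Section \ref{zero}.
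\end{remark}

\begin{remark}\label{Re2}
The range of $\mu$ and $p$ in Theorem \ref{main2} is that of \cite[Theorem 1.2]{ANY}. The auxiliary result \cite[Theorem 1.1]{ANY} is also stated for $p=2$. That endpoint is not needed for the main theorem, and we show in Section \ref{endpoint} that it fails for some domains.
\end{remark}

The proof in \cite{ANY} first solves the limit problem, using a deformation and Brouwer's theorem. It then establishes Palais--Smale conditions for fixed $\lambda$ and for $\lambda\to\infty$, compares the limit problem with a Neumann problem, and concludes by a uniform gradient estimate, a second deformation and Miranda's theorem. The recent work of Tang and Zhu \cite{TZ} on a critical variant also rests on a minimax and deformation argument.

Our proof replaces these steps by one minimization. We take the $j$-th bump of $u$ to be its orthogonal projection onto $H^1_0(\Omega_j)$. Rescaling the bumps then changes $u$ only where $a=0$. Hence the maximum of the energy over all such rescalings equals
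$$
F(u)+\frac\lambda2\int_{\R^3}a(x)u^2\,dx,
$$
with $F$ independent of $\lambda$. We minimize this sum among the functions whose remaining part is small. As $\lambda\to\infty$, the minimizers enter the interior of this set and a region where $F$ is differentiable, so they give solutions. Theorem \ref{main1} is obtained at the same time, by passing to the limit.

Several ingredients come from earlier work. Projections onto the spaces $H^1_0(\Omega_j)$ were used to construct multi-bump solutions of indefinite local problems by Bonheure, Gomes and Habets \cite{BGH} and, together with Nehari-type constraints, by Gir\~ao and Gomes \cite{GG}; see \cite{NV} for related constraints. For potential wells, the projection onto $H^1_0(\Omega)$ and its independence of $\lambda$ appear in \cite{BP}, and a maximization over amplitudes appears in \cite{ST}. Minimizing a fiberwise maximum is the Nehari method in the form presented by Szulkin and Weth \cite{SW}. The concavity in the variables $t_j^p$ in Lemma \ref{fiber} is due to Ghimenti and Van Schaftingen \cite{GS} and is also used in \cite{ANY}. Lemma \ref{lsc} is a one-sided form of the nonlocal Brezis--Lieb lemma \cite{AC,MS}. Our contribution is to combine these ideas in the reduction to $F+\frac\lambda2\int au^2$. All the lemmas are proved below.

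Throughout, $H=H^1(\R^3)$ has the norm $\|u\|^2=\int(|\nabla u|^2+u^2)\,dx$, the norm of $L^s=L^s(\R^3)$ is $|\cdot|_s$, and $u^+=\max\{u,0\}$. Functions on subsets of $\R^3$ are extended by zero. We set
$$
r=\frac{6}{6-\mu},\qquad q=pr\in(2,6),\qquad D(f,g)=\int_{\R^3}\int_{\R^3}\frac{f(x)g(y)}{|x-y|^\mu}\,dx\,dy .
$$
We use two classical properties of $D$.

\begin{proposition}\label{HLS}
There is $C>0$ such that $|D(f,g)|\leq C|f|_r|g|_r$ and $D(f,f)\geq0$ for all $f,g\in L^r$.
\end{proposition}

The first is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. The second holds because $|x|^{-\mu}$ is a positive multiple of the convolution of $|x|^{-(3+\mu)/2}$ with itself.

For $u\in H$, define
$$
\Psi(u)=\frac1{2p}D\big((u^+)^p,(u^+)^p\big),\qquad J(u)=\frac12\|u\|^2-\Psi(u),\qquad A(u)=\frac12\int_{\R^3}au^2\,dx,
$$
and let $E=\{u\in H:A(u)<\infty\}$. Solutions of $(C)_\lambda$ are understood as weak solutions in $E$. Since $p>2$, the map $u\mapsto(u^+)^p$ is of class $C^2$ from $L^q$ to $L^r$. Thus $J\in C^2(H,\R)$, and
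\begin{equation}\label{psi}
0\leq\Psi(u)\leq C|u^+|_q^{2p}\leq C\|u\|^{2p}.
\end{equation}
Here and below, $C$ denotes various constants independent of $\lambda$. By \eqref{well} and the smoothness of $\Omega$,
\begin{equation}\label{kernel}
\{u\in H:A(u)=0\}=H^1_0(\Omega).
\end{equation}

Section 2 introduces $F$, Section 3 solves the minimization problem, and Section 4 deduces both theorems. Section 5, which is not part of the proof, contains the examples announced in Remarks \ref{Re1} and \ref{Re2}.

\section{The functional $F$}

Fix a non-empty set $\Gamma\subset\{1,\dots,k\}$. The spaces $H^1_0(\Omega_j)$ are mutually orthogonal closed subspaces of $H$. Let $P_j$ be the orthogonal projection onto $H^1_0(\Omega_j)$, and let $Q=\mathrm{id}-\sum_{j\in\Gamma}P_j$. By Rellich's theorem, $P_j:H\to L^q$ is compact. If $u\in H^1_0(\Omega)$, then $P_ju=u|_{\Omega_j}$ and $Qu=u|_{\Omega\setminus\Omega_\Gamma}$.

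For $t\in T=[0,\infty)^\Gamma$ and $u\in H$, we put
$$
t\cdot u=Qu+\sum_{j\in\Gamma}t_jP_ju,\qquad F(u)=\sup_{t\in T}J(t\cdot u).
$$
We write $t>0$ if all $t_j$ are positive. Note that $t\cdot u=u$ outside $\Omega_\Gamma$, and in particular wherever $a\neq0$. For $t>0$, the map $u\mapsto t\cdot u$ is therefore a linear bijection of $E$ as well as an isomorphism of $H$, and
\begin{equation}\label{inv}
F(t\cdot u)=F(u),\qquad A(t\cdot u)=A(u).
\end{equation}
We study $F$ on the sets
$$
\cu=\{u\in H:(P_ju)^+\neq0\mbox{ for all }j\in\Gamma\},\qquad\cv=\cu\cap H^1_0(\Omega_\Gamma),
$$
the first of which is open in $H$. A \emph{maximizer for $u$} is a point $t\in T$ with $J(t\cdot u)=F(u)$.

\begin{lemma}\label{fiber}
The following statements hold.
\begin{enumerate}
\item[(i)] Every $u\in\cu$ has a maximizer.
\item[(ii)] If $v\in\cv$, then $t\mapsto J(t\cdot v)$ has exactly one critical point $t>0$. It is nondegenerate, and it is the only maximizer for $v$.
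\item[(iii)] There is an open set $\co$ with $\cv\subset\co\subset\cu$ such that every $u\in\co$ has a unique maximizer $\tau(u)$, and $\tau(u)>0$. Both $\tau$ and $F$ are of class $C^1$ on $\co$, and
\begin{equation}\label{der}
F'(u)\varphi=J'\big(\tau(u)\cdot u\big)\big(\tau(u)\cdot\varphi\big)\qquad\mbox{for }u\in\co,\ \varphi\in H.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ It suffices to show that
\begin{equation}\label{anti}
u_n\to u\in\cu,\quad t^n\in T,\quad|t^n|\to\infty\quad\Longrightarrow\quad J(t^n\cdot u_n)\to-\infty .
\end{equation}
Passing to subsequences, we may assume that $t^n/|t^n|\to\theta$. Then $|t^n|^{-1}(t^n\cdot u_n)\to w=\sum_j\theta_jP_ju$. We have $w^+\neq0$, because the $P_ju$ have disjoint supports. By homogeneity, $|t^n|^{-2p}J(t^n\cdot u_n)\to-\Psi(w)<0$.

$(ii)$ Put $s_j=t_j^p$ and $f_j=((P_jv)^+)^p$. Then $J(t\cdot v)$ equals
$$
G(s)=\frac12\sum_{j\in\Gamma}s_j^{2/p}\|P_jv\|^2-\frac1{2p}D\Big(\sum_{j\in\Gamma}s_jf_j,\sum_{j\in\Gamma}s_jf_j\Big).
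$$
Raising $s_j$ from $0$ to a small $\varepsilon>0$ changes $G$ by $\frac12\varepsilon^{2/p}\|P_jv\|^2+O(\varepsilon)$, which is positive since $p>2$. So every maximum point of $G$ lies in $(0,\infty)^\Gamma$. On this convex set the Hessian of $G$ is negative definite, because $2/p<1$ and $D$ is positive semidefinite. Thus $G$ has exactly one critical point there, and it is nondegenerate. The claim follows, since $t\mapsto s$ is a diffeomorphism of $(0,\infty)^\Gamma$.

$(iii)$ Let $v\in\cv$ have the maximizer $t^*$. The function $g(t,u)=J(t\cdot u)$ is of class $C^2$, and by $(ii)$ the implicit function theorem applies to $\nabla_tg=0$ at $(t^*,v)$. It gives open neighborhoods $W\subset(0,\infty)^\Gamma$ of $t^*$ and $N\subset\cu$ of $v$, and a $C^1$ map $\tau:N\to W$, such that $\tau(u)$ is the only critical point of $g(\cdot,u)$ in $W$.

Suppose that $u_n\to v$ and that $t^n$ is a maximizer for $u_n$. As $g(t^n,u_n)\geq g(t^*,u_n)\to F(v)$, the sequence $(t^n)$ is bounded by \eqref{anti}, and each of its limit points is a maximizer for $v$. Hence $t^n\to t^*$. After shrinking $N$, every maximizer for $u\in N$ therefore lies in $W$, and so equals $\tau(u)$. Thus $F(u)=g(\tau(u),u)$ on $N$, and the chain rule gives \eqref{der} because $\nabla_tg(\tau(u),u)=0$. Let $\co$ be the union of the sets $N$ over $v\in\cv$.
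\end{proof}

Set
$$
c=\inf_{\cv}F .
$$
This number is finite by Lemma \ref{fiber}, and $c\geq0$ because $J(0)=0$. The next lemma shows that a small bump in a component outside $\Gamma$ raises $F$ above $c$.

\begin{lemma}\label{gap}
If $\delta>0$ is small enough, then
$$
F(u)\geq c+\frac14\|Qu\|^2\qquad\mbox{for all }u\in\cu\cap H^1_0(\Omega)\mbox{ with }\|Qu\|\leq\delta .
$$
\end{lemma}

\begin{proof}
Let $z=Qu$, $v=u-z\in\cv$, $w=\tau(v)\cdot v$ and $\eta=\|z\|^p$. We may assume that $0<\eta\leq1$. By Lemma \ref{fiber}, $J(w)=F(v)\geq c$ and $J'(w)w=0$. The last identity gives $J(w)=(p-1)\Psi(w)\geq\Psi(w)$. The functions $w$ and $z$ have disjoint supports, and $2D(f,g)\leq\eta D(f,f)+\eta^{-1}D(g,g)$ by Proposition \ref{HLS}. Together with \eqref{psi}, this yields
$$
\Psi(w+z)\leq(1+\eta)\Psi(w)+(1+\eta^{-1})\Psi(z)\leq\Psi(w)+\eta J(w)+C\eta .
$$
Since $w+z=\tau(v)\cdot u$, we obtain
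$$
F(u)\geq J(w+z)\geq(1-\eta)J(w)+\frac12\|z\|^2-C\eta\geq c+\frac12\|z\|^2-(c+C)\|z\|^p .
$$
It suffices to take $\delta\leq1$ with $(c+C)\delta^{p-2}\leq1/4$.
\end{proof}

\section{The minimization problem for $F+\lambda A$}

The smallness of $Qu$ also controls the loss of compactness at infinity.

\begin{lemma}\label{lsc}
If $\delta>0$ is small enough, then every sequence $u_n\rightharpoonup u$ in $H$ with $\|Qu_n\|\leq\delta$ satisfies
$$
J(u_n)\geq J(u)+\frac14\|u_n-u\|^2+o_n(1).
$$
\end{lemma}

\begin{proof}
Let $h_n=u_n-u$ and $f_n=(u_n^+)^p-(u^+)^p$, so that
$$
|f_n|\leq C\big(|h_n|^p+|u|^{p-1}|h_n|\big).
$$
The sequence $(h_n)$ is bounded in $L^q$ and tends to $0$ in $L^q_{loc}$. Hence $f_n\rightharpoonup0$ in $L^r$. Moreover $|u|^{p-1}h_n\to0$ in $L^r$, by H\"older's inequality on a large ball and on its complement. Proposition \ref{HLS} now gives
$$
2p\big(\Psi(u_n)-\Psi(u)\big)=2D\big((u^+)^p,f_n\big)+D(f_n,f_n)\leq C|h_n|_q^{2p}+o_n(1).
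$$
Since $P_jh_n\to0$ in $L^q$, we have $|h_n|_q\leq C\|Qh_n\|+o_n(1)$. Also $\|Qh_n\|\leq\min\{2\delta,\|h_n\|\}$. Therefore
$$
\Psi(u_n)\leq\Psi(u)+C\delta^{2p-2}\|h_n\|^2+o_n(1),
$$
where $C$ depends only on $p$ and $\mu$. As $\|u_n\|^2=\|u\|^2+\|h_n\|^2+o_n(1)$, it suffices to require $C\delta^{2p-2}\leq1/4$.
\end{proof}

From now on, $\delta>0$ is fixed so that Lemmas \ref{gap} and \ref{lsc} hold. Let
$$
\cu_\delta=\{u\in\cu:\|Qu\|\leq\delta\},\qquad\ck=\{u\in\cu_\delta:|(P_ju)^+|_q=1\mbox{ for all }j\in\Gamma\}.
$$

\begin{proposition}\label{min}
For every $\lambda>0$, the minimum of $F+\lambda A$ over $\cu_\delta$ is attained at some $v_\lambda\in\ck\cap E$. Every sequence $\lambda_n\to\infty$ has a subsequence along which $v_{\lambda_n}\to v$ strongly in $H$, with $v\in\cv$ and $F(v)=c$.
\end{proposition}

\begin{proof}
By \eqref{inv}, the infimum over $\cu_\delta$ equals the infimum over $\ck$. It is at most $c$, because $\cv\subset\cu_\delta$ and $A=0$ on $\cv$. The set $\ck$ is weakly sequentially closed, by the compactness of $P_j:H\to L^q$. For $u\in\ck$ we have $|u^+|_q\leq k+C\delta$, so that \eqref{psi} gives
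\begin{equation}\label{coer}
F(u)\geq J(u)\geq\frac12\|u\|^2-C .
\end{equation}
If $u_n\rightharpoonup u$ in $\ck$ and $t$ is a maximizer for $u$, then Lemma \ref{lsc} applies to $t\cdot u_n\rightharpoonup t\cdot u$ and yields
\begin{equation}\label{Flsc}
F(u_n)\geq J(t\cdot u_n)\geq F(u)+\frac14\|t\cdot(u_n-u)\|^2+o_n(1).
\end{equation}
Thus $F$ is coercive and weakly sequentially lower semicontinuous on $\ck$. The functional $A\geq0$ is weakly sequentially lower semicontinuous by Fatou's lemma. Hence the minimum is attained at some $v_\lambda\in\ck$, and
$$
F(v_\lambda)+\lambda A(v_\lambda)\leq c .
$$

Let $\lambda_n\to\infty$. By \eqref{coer}, the sequence $(v_{\lambda_n})$ is bounded and $A(v_{\lambda_n})\to0$. Along a subsequence, $v_{\lambda_n}\rightharpoonup v\in\ck$ with $A(v)=0$, and so $v\in H^1_0(\Omega)$ by \eqref{kernel}. Let $t$ be a maximizer for $v$. From \eqref{Flsc} and Lemma \ref{gap},
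$$
c\geq F(v)+\frac14\|t\cdot(v_{\lambda_n}-v)\|^2+o_n(1)\qquad\mbox{and}\qquad F(v)\geq c+\frac14\|Qv\|^2 .
$$
It follows that $Qv=0$, $F(v)=c$ and $t\cdot(v_{\lambda_n}-v)\to0$. In particular $v\in\cv$, so $t>0$ by Lemma \ref{fiber}, and $v_{\lambda_n}\to v$ in $H$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\noindent{\bf Existence.} The set $\{u\in\co:\|Qu\|<\delta\}$ is an open neighborhood of $\cv$ contained in $\cu_\delta$. By Proposition \ref{min}, it contains $v_\lambda$ for all sufficiently large $\lambda$, say for $\lambda\geq\lambda_0$. There are finitely many sets $\Gamma$, so one $\lambda_0$ serves for all of them.

For $\lambda\geq\lambda_0$, put $t=\tau(v_\lambda)$ and
$$
u_\lambda=t\cdot v_\lambda\in\cu\cap E .
$$
For each $\varphi\in E$, the function $\varepsilon\mapsto(F+\lambda A)(v_\lambda+\varepsilon\varphi)$ has a local minimum at $0$. Using \eqref{der} and the identity $av_\lambda\varphi=au_\lambda(t\cdot\varphi)$, we find
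\begin{equation}\label{EL}
J'(u_\lambda)\psi+\lambda\int_{\R^3}au_\lambda\psi\,dx=0
\end{equation}
for $\psi=t\cdot\varphi$, and hence for every $\psi\in E$. The choice $\psi=\min\{u_\lambda,0\}$ shows that $u_\lambda\geq0$. Thus \eqref{EL} says that $u_\lambda$ solves $(C)_\lambda$.

Finally, $u_\lambda>0$ by the strong maximum principle, which we use in the following form \cite[Theorem 8.18]{GT}: if $0\leq V\in L^\infty_{loc}(\R^3)$ and $u\in H\setminus\{0\}$ satisfies $u\geq0$ and $-\Delta u+Vu\geq0$ weakly in $\R^3$, then $u$ has positive essential infimum on every ball.

\medskip
\noindent{\bf The limit.} Let $\lambda_n\to\infty$. By Proposition \ref{min} and the continuity of $\tau$, along a subsequence,
$$
u_{\lambda_n}\to u=\tau(v)\cdot v\quad\mbox{in }H,\qquad u\in\cv,\qquad J(u)=F(v)=c .
$$
In particular $u\geq0$, $u$ vanishes outside $\Omega_\Gamma$, and $u|_{\Omega_j}\neq0$ for $j\in\Gamma$. For $\psi\in H^1_0(\Omega_\Gamma)$ the integral in \eqref{EL} vanishes, so $J'(u)\psi=0$ in the limit. Therefore $u$ solves $(C)_{\infty,\Gamma}$, $u\in\cm_\Gamma$ and $I_\Gamma(u)=c$.

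It remains to check that $I_\Gamma(w)\geq c$ for every $w\in\cm_\Gamma$. We have $|w|\in\cv$ and $J(t\cdot|w|)=I_\Gamma(t\cdot w)$ for $t\in T$. By the definition of $\cm_\Gamma$, this function of $t$ has a critical point at $(1,\dots,1)$. Lemma \ref{fiber}$(ii)$ then gives $I_\Gamma(w)=F(|w|)\geq c$. Hence $u$ is a least energy solution, and both theorems are proved. \qed

\section{Further remarks on the hypotheses}

\subsection{The zero set of $a$}\label{zero}

We show that \eqref{well} cannot be omitted. Let $B=B_1(0)$, let $(x_i)$ be a dense sequence in $\{1<|x|<2\}$, and choose $0<\rho_i<(|x_i|-1)/2$ with $\sum_i\rho_i^{1/2}<\infty$. Let $a$ be the distance to the closed set $\overline{B_2(0)}\setminus\bigcup_iB_{\rho_i}(x_i)$. Then $\Omega=B$ and $\{a\leq1\}$ is bounded.

The functions $\chi_i=(2-|x-x_i|/\rho_i)^+$ vanish on $B$, are at least $1$ on $B_{\rho_i}(x_i)$, and satisfy $\|\chi_i\|\leq C\rho_i^{1/2}$. Take $\zeta\in C_c^\infty(B_2(0))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B$. Then $\varphi=(\zeta-\sum_i\chi_i)^+$ belongs to $H$, equals $1$ on $B$, and satisfies $a\varphi=0$.

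Suppose that positive solutions of $(C)_{\lambda_n}$ converge in $H$ to a function $u$ that vanishes outside $B$. Test the equations with $\varphi\psi$, where $\psi\in C_c^\infty(\R^3)$, and pass to the limit. Since $\varphi=1$ on $B$, we get $-\Delta u+u=(|x|^{-\mu}\ast u^p)u^{p-1}\geq0$ in all of $\R^3$. The strong maximum principle forces $u=0$, so the conclusion of Theorem \ref{main2} fails.

\subsection{The case $p=2$}\label{endpoint}

Let $p=2$, $\mu=1$, $\Gamma=\{1,2\}$, $\Omega_1=B_1(0)$ and $\Omega_2=B_\varepsilon(x_0)$, where $|x_0|=3$ and $\varepsilon<1$. We show that $\inf_{\cm_\Gamma}I_\Gamma$ is not attained when $\varepsilon$ is small.

If $w$ attains it, then so does $u=|w|$. Write $u_j=u|_{\Omega_j}$. The constraints $g_j(u)=\|u_j\|^2-D(u^2,u_j^2)$ satisfy $g_j'(u)u_i=-2D(u_i^2,u_j^2)$ on $\cm_\Gamma$. This matrix is invertible, because the Coulomb energy $D(f,f)$ is positive for $f\neq0$ \cite[Theorem 9.8]{LL}. Testing the Lagrange multiplier rule with $u_1$ and $u_2$ shows that the multipliers vanish. Hence
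$$
-\Delta u+u=\phi u\quad\mbox{in }\Omega_\Gamma,\qquad\mbox{where }\phi=|x|^{-1}\ast u^2\geq\frac15|u|_2^2\ \mbox{ on }\Omega_\Gamma .
$$
Testing with the positive first Dirichlet eigenfunction of $\Omega_1$, whose eigenvalue is $\pi^2$, gives $|u|_2^2\leq5(1+\pi^2)$. On $\Omega_2$, Hardy's inequality gives $\phi\leq|u_1|_2^2+2|u_2|_2\|u_2\|$, and Poincar\'e's inequality gives $|u_2|_2\leq C\varepsilon\|u_2\|$. Therefore
$$
\|u_2\|^2=\int_{\Omega_2}\phi u_2^2\,dx\leq|u|_2^2\big(|u_2|_2^2+2|u_2|_2\|u_2\|\big)\leq C\varepsilon\|u_2\|^2,
$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts $u_2\neq0$.

\end{document}
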